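\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Surfaces with an int-amplified endomorphism]
{A short proof of the structure theorem for surfaces with an int-amplified endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matsuzawa and Yoshikawa on normal projective
surfaces with an int-amplified endomorphism.
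The proof uses only general facts about surfaces and quotes no theorem on endomorphisms.
Both quasi-\'etale covers in the theorem are given by one equation $y^{m}=u(t)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic zero.
An endomorphism $f$ of a projective variety is int-amplified when both $H$ and $f^{*}H-H$
are ample for some Cartier divisor $H$.
Matsuzawa and Yoshikawa \cite{my} described the normal projective surfaces carrying such an
endomorphism in terms of the minimal model program (MMP).
Our purpose is to prove their theorem more simply.

The statement involves the following notions.

\begin{defn}\
\begin{enumerate}
\item A quasi-\'etale cover is a finite surjective morphism of normal varieties which is
\'etale in codimension one.
\item A variety is Q-abelian if it has an abelian variety as a quasi-\'etale cover.
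\item A projective cone of an elliptic curve $B$ is the normal surface obtained by contracting
the negative section of $\P(\cO_{B}\oplus\mathcal{L})$, where $\deg\mathcal{L}>0$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{my}}]\label{thm:main}
A normal projective surface $X$ with an int-amplified endomorphism $f$ is $\Q$-Gorenstein and
log canonical (lc). It has an MMP
\begin{equation}\label{eq:mmp}
X=X_{1}\longrightarrow\cdots\longrightarrow X_{r}\longrightarrow C,
\end{equation}
made of divisorial contractions of $K_{X_{i}}$-negative extremal rays followed by a Fano
contraction; the last arrow is omitted when $K_{X}$ is pseudo-effective.
Some iterate $f^{n}$ descends to every $X_{i}$ and to $C$, and we are in one of the following cases.
\begin{enumerate}
\item\label{c:cy} $K_{X}\sim_{\Q}0$ and $r=1$. If $X$ is Kawamata log terminal (klt), it is Q-abelian.
\item\label{c:ell} $C$ is an elliptic curve, $r=1$, and $X$ is smooth.
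\item\label{c:zero} $C\simeq\P^{1}$ and $\kappa(-K_{X_{r}})=0$. Here $r=1$, $X$ is klt, and there is a
commutative diagram
\[
\xymatrix{
Y \ar[r]^{f_{Y}} \ar[d]_{h} & Y \ar[d]^{h}\\
X \ar[r]_{f^{n}} & X
}
\]
in which $Y$ is a $\P^{1}$-bundle over an elliptic curve, $f_{Y}$ is an endomorphism, and $h$ is a
quasi-\'etale cover of degree $2$.
\item\label{c:one} $C\simeq\P^{1}$ and $\kappa(-K_{X_{r}})=1$. Here the conclusions of
(\ref{c:zero}) hold, without the condition on $\deg h$.
\item\label{c:two} $C\simeq\P^{1}$ and $\kappa(-K_{X_{r}})=2$. Here $X$ is a klt Mori dream space.
\item\label{c:pt} $C$ is a point, $X_{r}$ has Picard number one, and $-K_{X_{r}}$ is ample.
Here $X$ is a Mori dream space or a projective cone of an elliptic curve.
\end{enumerate}
\end{thm}

\begin{rmk}
The heart of the theorem is (\ref{c:zero}) and (\ref{c:one}).
In \cite{my} each of these cases needs its own invariant elliptic curve inside $X$.
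In (\ref{c:zero}) it is the ramification curve. This is shown to be smooth through the lc centers
of an invariant pair, and to be irrational through the equivariant MMP of an auxiliary cover.
In (\ref{c:one}) it is a periodic fiber of the anti-canonical fibration.

We do not look for such a curve. If the ramification divisor contains a curve in a fiber of
$X\to\P^{1}$, then $-K_{X}$ is big. If it does not, the multiple fibers determine a cyclic cover
$y^{m}=u(t)$, to which the endomorphism lifts by an explicit formula.
When $\kappa(-K_{X})=0$ we get $m=2$, because a rotation of $\P^{1}$ which exchanges two points
is an involution.

The proof in \cite{my} also quotes several theorems on endomorphisms: log canonicity and the position
of lc centers, finiteness of extremal rays \cite{mz}, effectivity of $-K_{X}$ and the Q-abelian
case \cite{meng}, density of periodic points, and the case of Picard number one \cite{bg}.
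Each of these is either avoided below or proved in the form needed.
Our inputs are listed in \S\ref{ss:inputs}.
\end{rmk}

\begin{rmk}
The closest earlier argument is that of \cite[Theorem 4.4]{my2}, developed further in \cite{yoshi}.
It constructs a quasi-\'etale cover from the multiple fibers in any dimension, and we owe this idea
to those papers. Over a curve it reduces to the classical description of Latt\`es maps
\cite{milnor}, so the canonical bundle formula used there is not needed.
That theorem does not assert that the cover is smooth or give its degree.
Jia, Xie and Zhang \cite{jxz} have a structure theorem for all non-invertible endomorphisms of
surfaces, which rests on Nakayama's classification (see \cite{nak20}).
\end{rmk}

\begin{rmk}
Several auxiliary steps adapt known arguments.
Lemma \ref{lem:lc} is due to Wahl \cite{wahl}; see also Favre \cite{favre}, who uses formula \eqref{eq:disc}.
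Lemma \ref{lem:expand} follows ideas of Meng \cite{meng} and, for negative curves, of Nakayama \cite{nak02}.
Taking Galois closures of iterates, as in Proposition \ref{prop:cy}, is a device of Nakayama and Zhang \cite{nz}.
Lemma \ref{lem:fib} and the lemmas of \S\ref{sec:big} have counterparts in \cite{my}, \cite{bg} and \cite[\S2]{jxz}.
The two arguments we have not seen elsewhere are the computation of the degree in
Proposition \ref{prop:two}, and the use of the Cauchy--Schwarz inequality in place of Wahl's
characteristic number in Lemma \ref{lem:lc}.
\end{rmk}

\section{Notation and Terminology}

Surfaces are normal and projective, and a curve on a surface is a prime divisor.
Endomorphisms are surjective, hence finite.
A subset $\Sigma$ is totally invariant under $f$ if $f^{-1}(\Sigma)=\Sigma$.
A $\P^{1}$-fibration is a morphism from a surface onto a smooth projective curve, with connected
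fibers and general fiber $\P^{1}$. A curve contained in a fiber is vertical.
Mori dream spaces are as in \cite[Definition 1.10]{hk}.

\begin{itemize}
\item $\kappa(D)$ is the Iitaka dimension of $D$. The symbols $\sim_{\Q}$ and $\equiv$ stand for
$\Q$-linear and numerical equivalence.
\item $R_{f}$ is the ramification divisor of a finite morphism $f$. For an endomorphism of $X$
we have $R_{f}\sim K_{X}-f^{*}K_{X}$.
\item $N(X)$ is the space of Weil $\R$-divisors on a surface $X$ modulo $\equiv$, and
$\overline{\Eff}(X)\subset N(X)$ is the pseudo-effective cone.
\end{itemize}

\section{Preliminaries}

\subsection{}\label{ss:inputs}

Pull-backs and intersection numbers of Weil divisors are taken in Mumford's sense \cite{sakai}.
If $\mu\colon S\to X$ is a birational morphism of surfaces, the intersection form is negative definite
on $\mu$-exceptional divisors, and for $D\geq0$ the divisor $\mu^{*}D$ is effective with support
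$\mu^{-1}(\Supp D)$.
Pseudo-effectivity and bigness can be tested after pulling back to a resolution.
Hence $\overline{\Eff}(X)$ contains no line, its interior consists of the big classes, and an
effective divisor of positive self-intersection is big.
Passing to a resolution also shows that $\equiv$ and $\sim_{\Q}$ agree for $\Q$-divisors on a rational surface.
A curve $\Gamma$ is negative if $\Gamma^{2}<0$. Exceptional curves and components of reducible fibers are negative.

We use purity of the branch locus, the classification of smooth surfaces, and the following results.

\begin{thm}\label{thm:inputs}
Let $X$ be a surface.
\begin{enumerate}
\item\label{i:numlc} Let $\mu\colon S\to X$ be a resolution whose reduced exceptional divisor $E$ has simple
normal crossings. If the exceptional divisor $K_{S}+E-\mu^{*}K_{X}$ is effective, then $X$ is
$\Q$-Gorenstein and lc \cite[Proposition 3.5]{fujino}.
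\item\label{i:mmp} If $X$ is lc, it has an MMP. This ends with a semi-ample canonical divisor if $K_{X}$ is
pseudo-effective, and with a Fano contraction otherwise \cite[Theorem 1.1]{fujino}.
\item\label{i:sing} A klt point of $X$ is a quotient singularity \cite[Proposition 4.18]{km}.
If $X$ has rational singularities, it is $\Q$-factorial \cite[Theorem 4.6]{badescu}.
\item\label{i:mds} A smooth rational surface with big anti-canonical divisor is a Mori dream space \cite{tvv}.
A normal $\Q$-factorial projective image of a Mori dream space is a Mori dream space \cite[Theorem 1.1]{okawa}.
\end{enumerate}
\end{thm}

Two elementary observations will be used more than once.

\begin{lem}\label{lem:elem}\
\begin{enumerate}
\item\label{e:finite} Let $f$ be an endomorphism of a surface and $\Sigma$ a finite set of points, or of curves,
with $f^{-1}(\Sigma)\subset\Sigma$. Then $f^{-1}(\Sigma)=\Sigma$, and each member of $\Sigma$ is totally
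invariant under an iterate of $f$.
\item\label{e:open} Let $\varphi\colon W\to S$ be a surjective morphism of surfaces and $\Sigma\subset S$ a
connected closed set. Then each connected component of $\varphi^{-1}(\Sigma)$ maps onto $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every member of $\Sigma$ has a preimage. By counting, it has exactly one, and $f$ permutes $\Sigma$.

(2) By Stein factorization we may take $\varphi$ finite. Since $S$ is normal, $\varphi$ is then open and
closed, and so is $\varphi^{-1}(\Sigma)\to\Sigma$.
\end{proof}

\subsection{}

We now prove what we need about endomorphisms, beginning with the singularities.

\begin{lem}\label{lem:lc}
Let $f$ be an endomorphism of degree $d>1$ of a surface $X$. Then $X$ is $\Q$-Gorenstein and lc.
Each non-klt point lies outside $\Supp R_{f}$ and is totally invariant under an iterate of $f$.
\end{lem}
\begin{proof}
For a curve $G$ on a resolution $\rho\colon W\to X$, put $a(G)=1+\ord_{G}(K_{W}-\rho^{*}K_{X})$.
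Fix $\mu\colon S\to X$ and $E=\sum E_{i}$ as in Theorem \ref{thm:inputs}(\ref{i:numlc}), and set
\[
A=K_{S}+E-\mu^{*}K_{X}=\sum a(E_{i})E_{i}.
\]
Choose a smooth surface $W$ and morphisms $\psi,\varphi\colon W\to S$ such that $\psi$ is birational
and $\mu\varphi=f\rho$, where $\rho=\mu\psi$. The ramification formulas for $\varphi$ and $f$ give
\[
K_{W}-\rho^{*}K_{X}+\rho^{*}R_{f}=\varphi^{*}(K_{S}-\mu^{*}K_{X})+(K_{W}-\varphi^{*}K_{S}).
\]
So if $\varphi$ maps a curve $G$ onto $E_{i}$ with ramification index $e_{G}$, then
\begin{equation}\label{eq:disc}
a(G)+\ord_{G}(\rho^{*}R_{f})=e_{G}\,a(E_{i}).
\end{equation}
As the pair $(S,E)$ is lc, we have $\ord_{G}(\psi^{*}A)\leq a(G)\leq e_{G}\,a(E_{i})$.
Multiply by $\deg(G/E_{i})$ and sum over all such $G$. Since $\sum e_{G}\deg(G/E_{i})=d$, the coefficient of
$E_{i}$ in the $\mu$-exceptional divisor $\varphi_{*}\psi^{*}A$ is at most $d\,a(E_{i})$.

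Let $M$ be the $\mu$-exceptional $\Q$-divisor with $M\cdot E_{j}=\delta_{ij}$ for all $j$.
Both $\varphi^{*}M$ and $\psi^{*}A$ are $\rho$-exceptional, so the Cauchy--Schwarz inequality gives
\[
d\,a(E_{i})\geq M\cdot\varphi_{*}\psi^{*}A=\varphi^{*}M\cdot\psi^{*}A\geq-\sqrt{d\,(M^{2})(A^{2})}.
\]
Here $M$ and $A$ do not depend on $f$. Replacing $f$ by $f^{n}$ and letting $n\to\infty$, we get
$a(E_{i})\geq0$. Thus $X$ is $\Q$-Gorenstein and lc.

Let $Z$ be the finite set of non-klt points, and let $f(y)=x\in Z$. Some $E_{i}$ over $x$ has $a(E_{i})=0$.
By Lemma \ref{lem:elem}(\ref{e:open}), $\varphi$ maps $\rho^{-1}(y)$ onto $\mu^{-1}(x)$, so some curve $G$
over $y$ maps onto $E_{i}$. Both terms on the left of \eqref{eq:disc} must vanish, which means
$y\in Z\setminus\Supp R_{f}$. Now apply Lemma \ref{lem:elem}(\ref{e:finite}) to $Z$.
\end{proof}

If $f$ is int-amplified, so are its iterates, and $\deg f>1$ because $(f^{*}H)^{2}>H^{2}$.

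\begin{lem}\label{lem:expand}
Let $f$ be an int-amplified endomorphism of a surface $X$.
\begin{enumerate}
\item\label{x:eigen} If $f^{*}D\equiv qD$ with $D\not\equiv0$ and $q>0$, then $q>1$.
In particular, a totally invariant curve is a component of $R_{f}$.
\item\label{x:psef} $-K_{X}$ is pseudo-effective, and it is big if $R_{f}$ is big.
\item\label{x:neg} Each negative curve is totally invariant under an iterate of $f$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $T=(f^{*})^{-1}=f_{*}/\deg f$ on $N(X)$ maps $\overline{\Eff}(X)$ onto itself.
Write $\preceq$ for the order defined by this cone. Take an ample Cartier divisor $H$ and $\lambda>1$ with
$\lambda H\preceq f^{*}H$. Any curve $\Gamma$ satisfies $\Gamma\preceq cH$ for some $c>0$, and then
$0\preceq T^{n}\Gamma\preceq c\lambda^{-n}H$. The cone is closed and contains no line, so $T^{n}\to0$.
This proves (1). It also proves (2), since $TR_{f}\equiv TK_{X}-K_{X}$ yields
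\[
-K_{X}\equiv\sum_{n\geq1}T^{n}R_{f}.
\]

(3) Let $\Gamma$ be negative and put $\Gamma_{n}=f^{n}(\Gamma)$. As $f_{*}$ is injective on $N(X)$, a curve
$\Gamma'$ with $f^{n}(\Gamma')=\Gamma_{n}$ is numerically a positive multiple of $\Gamma$.
Then $\Gamma\cdot\Gamma'<0$, so $\Gamma'=\Gamma$.
Hence $(f^{n})^{*}\Gamma_{n}=e_{n}\Gamma$, where $e_{n}$ is the product of the ramification indices of $f$ along
$\Gamma_{0},\dots,\Gamma_{n-1}$. Now
\[
1/e_{n}\leq(H\cdot\Gamma_{n})/e_{n}=H\cdot T^{n}\Gamma\longrightarrow0,
\]
so $\Gamma_{i}$ is a component of $R_{f}$ for infinitely many $i$. Therefore $\Gamma_{i+n}=\Gamma_{i}$ for some
$i$ and some $n>0$. This says $f^{i}(\Gamma_{n})=\Gamma_{i}$, so $\Gamma_{n}=\Gamma$ and
$(f^{n})^{*}\Gamma=e_{n}\Gamma$.
\end{proof}

\begin{prop}\label{prop:cy}
Let $f$ be an int-amplified endomorphism of a surface $X$ with $K_{X}$ pseudo-effective.
Then $K_{X}\sim_{\Q}0$, and $X$ is Q-abelian if it is klt.
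\end{prop}
\begin{proof}
Lemma \ref{lem:expand}(\ref{x:psef}) gives $K_{X}\equiv0$. Hence $R_{f}=0$, and $K_{X}\sim_{\Q}0$ by
Lemma \ref{lem:lc} and Theorem \ref{thm:inputs}(\ref{i:mmp}). By purity, a quasi-\'etale cover is \'etale over
the smooth locus.

Let $X$ be klt. Suppose that a point and all its iterated preimages are singular.
By Lemma \ref{lem:elem}(\ref{e:finite}) the point is totally invariant under some $f^{n}$.
The punctured spectrum of its complete local ring is then a connected \'etale cover of itself, of degree
$\deg f^{n}>1$. This is impossible, since a quotient singularity has finite local fundamental group.
Consequently, for all large $n$, every fiber of $f^{n}$ contains a smooth point.

For such $n$, let $V_{n}\to X$ be the Galois closure of $f^{n}$. It is quasi-\'etale and factors through $f^{n}$,
so each of its fibers contains a smooth point of $V_{n}$. The Galois group is transitive on fibers, so $V_{n}$ is
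smooth, with $K_{V_{n}}\sim_{\Q}0$. The covers $V_{n'}\to V_{n}$, $n'\geq n$, are \'etale and have unbounded degree.
Thus $V_{n}$ is neither a K3 nor an Enriques surface, and it has an abelian surface as an \'etale cover.
\end{proof}

\section{Endomorphisms of \texorpdfstring{$\P^{1}$}{P1}-fibrations}

Throughout this section we are given a commutative diagram
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
X \ar[r]^{f} \ar[d]_{\pi} & X \ar[d]^{\pi}\\
C \ar[r]_{g} & C
}}
\end{equation}
in which $\pi$ is a $\P^{1}$-fibration and $f,g$ are endomorphisms with $\deg g>1$.
Note that $\deg f\geq\deg g$. A general fiber $F$ satisfies $f^{*}F\equiv(\deg g)F$, so the condition
$\deg g>1$ is automatic when $f$ is int-amplified (Lemma \ref{lem:expand}(\ref{x:eigen})).
By Lemma \ref{lem:elem}(\ref{e:open}), $f$ maps $\pi^{-1}(Q)$ \emph{onto} $\pi^{-1}(g(Q))$ for every $Q\in C$.

\begin{lem}\label{lem:fib}\
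\begin{enumerate}
\item\label{f:klt} $X$ is klt.
\item\label{f:ell} If $C$ has positive genus, then $C$ is elliptic and $\pi$ is a $\P^{1}$-bundle.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x$ be a non-klt point and $P=\pi(x)$. By Lemma \ref{lem:lc} we may pass to an iterate under which $x$ is
totally invariant. Fibers map onto fibers, so $g^{-1}(P)=P$ and $f^{*}\pi^{*}P=(\deg g)\pi^{*}P$.
After a further iteration, $f^{*}\Gamma=(\deg g)\Gamma$ for each component $\Gamma$ of $\pi^{*}P$.
Then $x\in\Supp R_{f}$, contrary to Lemma \ref{lem:lc}.

(2) By the Hurwitz formula, $C$ is elliptic and $g$ is \'etale.
Suppose that $\pi^{*}Q$ is a prime divisor, and let $P=g(Q)$. Then $\pi^{*}P=l\,\Gamma$ for a curve $\Gamma$ and
an integer $l$. Since $\pi^{*}Q$ has coefficient one in $\pi^{*}g^{*}P=l\,f^{*}\Gamma$, we get $l=1$.
So the finite set $\Sigma$ of points whose fiber is not a prime divisor satisfies $g^{-1}(\Sigma)\subset\Sigma$.
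As $g^{-1}(\Sigma)$ has $(\deg g)|\Sigma|$ elements, $\Sigma$ is empty.
A fiber is a Cartier divisor on a normal surface and has no embedded point.
Thus every fiber is integral of arithmetic genus zero, that is, isomorphic to $\P^{1}$.
\end{proof}

\begin{prop}\label{prop:cover}
Assume that $C=\P^{1}$, that all fibers of $\pi$ are irreducible, and that $R_{f}$ has no vertical component.
Write $\pi^{*}P=m_{P}F_{P}$ with $F_{P}$ a curve, and let $m$ be the least common multiple of the $m_{P}$. Then
\begin{equation}\label{eq:two}
\sum_{P\in C}\Bigl(1-\frac{1}{m_{P}}\Bigr)=2.
\end{equation}
There is a cyclic cover $E\to C$ of degree $m$ by an elliptic curve, with ramification index $m_{P}$ over each $P$,
such that the normalization $Y$ of $X\times_{C}E$ has these properties:
\begin{itemize}
\item $h\colon Y\to X$ is a cyclic quasi-\'etale cover of degree $m$;
\item $f$ lifts to an endomorphism $f_{Y}$ of $Y$;
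\item $Y\to E$ is a $\P^{1}$-bundle.
\end{itemize}
\end{prop}
\begin{proof}
Let $e_{Q}$ be the ramification index of $g$ at $Q$, and $P=g(Q)$. Since $f$ is unramified along $F_{Q}$,
comparing the coefficients of $F_{Q}$ in $f^{*}\pi^{*}P=\pi^{*}g^{*}P$ gives $m_{P}=e_{Q}m_{Q}$.
In terms of $\Delta=\sum(1-1/m_{P})P$, this reads
\[
R_{g}=g^{*}\Delta-\Delta.
\]
As $\deg R_{g}=2\deg g-2>0$, we obtain \eqref{eq:two}.

Choose a coordinate $t$ on $C$ with $m_{\infty}=1$, and put
\[
u(t)=\prod_{P\neq\infty}\bigl(t-t(P)\bigr)^{m-m/m_{P}}.
\]
This is a polynomial of degree $2m$. Let $E$ be the smooth projective model of $y^{m}=u(t)$.
Its ramification index over $P$ is $m/\gcd(m,m/m_{P})=m_{P}$.
The degree over $C$ of any component of $E$ is divisible by every $m_{P}$, so $E$ is connected.
By \eqref{eq:two} and the Hurwitz formula, $E$ is elliptic.

The rational $m$-fold differential $\omega=(dt)^{m}/u(t)$ has divisor $-m\Delta$.
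The divisor of $g^{*}\omega$ is $-mg^{*}\Delta+mR_{g}$, which is the same. So $\omega=c^{m}g^{*}\omega$ for some
$c\in k^{\times}$, that is, $u(g(t))=(c\,g'(t))^{m}u(t)$. Therefore
\[
g_{E}(t,y)=\bigl(g(t),\ c\,g'(t)\,y\bigr)
\]
defines an endomorphism of $E$ lifting $g$.

The scheme $X\times_{C}E$ is integral, being flat over $E$ with integral generic fiber.
Its endomorphism $f\times g_{E}$ lifts to an endomorphism $f_{Y}$ of $Y$, and $Y\to E$ is a $\P^{1}$-bundle by
Lemma \ref{lem:fib}(\ref{f:ell}). Finally, $k(Y)=k(X)(\sqrt[m]{\pi^{*}u})$, and
\[
\dv(\pi^{*}u)=m\Bigl(\sum_{P}(m_{P}-1)F_{P}-2F_{\infty}\Bigr)
\]
is divisible by $m$. Hence $h$ is quasi-\'etale.
\end{proof}

\begin{prop}\label{prop:two}
In Proposition \ref{prop:cover}, assume also that $f$ is int-amplified and $-K_{X}$ is not big.
Then $\kappa(-K_{X})$ is $0$ or $1$. If it is $0$, then $m=2$.
\end{prop}
\begin{proof}
The surface $X$ is rational, and $N(X)$ is two-dimensional since it embeds in $N(Y)$.
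One boundary ray of $\overline{\Eff}(X)$ is spanned by $F$. The other, say $\ell$, is spanned by $-K_{X}$, because this
class is pseudo-effective, is not big, and has degree $2$ on $F$.
As $f^{*}$ preserves the first ray, it acts on $\ell$ by a rational number $q$, and $q>1$ by
Lemma \ref{lem:expand}(\ref{x:eigen}). Thus
\[
R_{f}\sim_{\Q}(q-1)(-K_{X}),
\]
which proves the first assertion. Suppose from now on that $\kappa(-K_{X})=0$.

{\bf Step 1}. We find a curve $D$ on $X$ such that $h^{*}D$ is an \'etale double cover of $E$.
If the class of an effective divisor lies on a boundary ray, so do the classes of its components.
Let $D$ be a component of $R_{f}$. Every curve with class in $\ell$ is $\Q$-linearly equivalent to a positive multiple
of $-K_{X}$, so $D$ is the only such curve. It follows that $f^{*}D=qD$ and $R_{f}=(q-1)D$.
Hence $D\equiv-K_{X}$ and $D\cdot F=2$.

Since $h$ is quasi-\'etale, $\widetilde{D}=h^{*}D$ is reduced and $\widetilde{D}\equiv-K_{Y}$.
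This class is not big, so every component of $\widetilde{D}$ is numerically a positive multiple of $-K_{Y}$.
As $K_{Y}^{2}=0$, the components are pairwise disjoint and have arithmetic genus one.
They dominate $E$, so they are smooth and \'etale over $E$.

{\bf Step 2}. Let $G$ be the Galois group of $h$, which is also that of $E\to C$.
The normalization $\widetilde{D}/G$ of $D$ is a connected double cover of $\P^{1}$, so it has at least two branch points.
Let $P$ be one of them, let $e\in E$ lie over $P$, and let $Y_{e}\simeq\P^{1}$ be the fiber over $e$.
The points of $\widetilde{D}$ over $P$ form a single $G$-orbit. Hence the two points of $\widetilde{D}\cap Y_{e}$ form a
single orbit of the stabilizer $G_{e}$.

The group $G_{e}$ is cyclic of order $m_{P}$, and it acts faithfully on $Y_{e}$ because $h$ is unramified along $Y_{e}$.
In a suitable coordinate a generator is $z\mapsto\zeta z$, with $\zeta$ a primitive $m_{P}$-th root of unity.
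All its orbits have length $1$ or $m_{P}$. Therefore $m_{P}=2$.

So two terms of \eqref{eq:two} equal $1/2$. The other non-zero terms lie in $[1/2,1)$ and add up to $1$,
so they equal $1/2$ as well. Thus $m=2$.
\end{proof}

\section{Surfaces whose anti-canonical divisor is big}\label{sec:big}

\begin{lem}\label{lem:big}
Let $f$ be an int-amplified endomorphism of a surface $X$ which descends along an MMP \eqref{eq:mmp} ending with a
Fano contraction. Denote the composites by $\nu\colon X\to X_{r}$ and $\pi\colon X\to C$.
Then $-K_{X}$ is big in each of the following situations:
\begin{enumerate}
\item\label{b:pt} $C$ is a point and $\Supp R_{f}$ contains all $\nu$-exceptional curves;
\item\label{b:curve} $C$ is a curve and $\Supp R_{f}$ contains a whole fiber $\pi^{-1}(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:expand}(\ref{x:psef}), it is enough to find a big effective divisor supported in $\Supp R_{f}$.

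(1) Let $f_{r}$ be the endomorphism of $X_{r}$. The Picard number of $X_{r}$ is one, so
$R_{f_{r}}\equiv(\sqrt{\deg f}-1)(-K_{X_{r}})$ is ample. Since $\nu_{*}R_{f}=R_{f_{r}}$, we can take $\nu^{*}R_{f_{r}}$.

(2) Let $q$ be the degree of $f$ on a general fiber $F\simeq\P^{1}$, and let $H$ and $f^{*}H-H$ be ample.
Then $q(H\cdot F)=f^{*}H\cdot F>H\cdot F$, so $R_{f}\cdot F=2q-2>0$.
We can take $R_{f}+b\,\pi^{*}P$, which has positive self-intersection for large $b$.
\end{proof}

\begin{lem}\label{lem:mds}
A rational surface $X$ with $-K_{X}$ big is a Mori dream space.
\end{lem}
\begin{proof}
Let $\mu\colon S\to X$ be the minimal resolution. We have $H^{1}(S,\cO_{S})=0$ and
$H^{2}(X,\cO_{X})=H^{0}(X,\cO_{X}(K_{X}))^{\vee}=0$. The Leray spectral sequence gives $R^{1}\mu_{*}\cO_{S}=0$,
so $X$ is $\Q$-factorial. Since $\mu^{*}K_{X}-K_{S}$ is effective, $-K_{S}$ is big, and
Theorem \ref{thm:inputs}(\ref{i:mds}) applies.
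\end{proof}

\begin{lem}\label{lem:cone}
Let $X$ be an irrational surface with an int-amplified endomorphism $f$ and an MMP \eqref{eq:mmp} in which $C$ is a point.
Then $X$ is a projective cone of an elliptic curve.
\end{lem}
\begin{proof}
As $K_{X}$ is not pseudo-effective, a resolution of $X$ has a $\P^{1}$-fibration over a curve $B$ of positive genus.
Let $\alpha\colon X\dashrightarrow B$ be the induced map. No rational curve dominates $B$, so
$\alpha\circ f=g\circ\alpha$ for an endomorphism $g$ of $B$.
Let $\widehat{X}$ be the normalization of the graph of $\alpha$, with its birational morphism
$\beta\colon\widehat{X}\to X$. Then $f\times g$ induces an endomorphism $\hat{f}$ of $\widehat{X}$.
From $\beta_{*}\hat{f}_{*}=f_{*}\beta_{*}$ we get $f^{*}\beta_{*}=\beta_{*}\hat{f}^{*}$ on numerical classes.
So a general fiber $F$ of $\widehat{X}\to B$ satisfies $f^{*}\beta_{*}F\equiv(\deg g)\beta_{*}F$, and $\deg g>1$ by
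Lemma \ref{lem:expand}(\ref{x:eigen}).
By Lemma \ref{lem:fib}(\ref{f:ell}), $B$ is elliptic and $\widehat{X}\to B$ is a $\P^{1}$-bundle.

In particular $\widehat{X}$ has Picard number two and no $(-1)$-curve, so no MMP of $\widehat{X}$ ends with a point.
Hence $\beta$ is not an isomorphism, and it contracts a negative curve.
A $\P^{1}$-bundle over an elliptic curve which contains a negative curve has the form
$\P(\cO_{B}\oplus\mathcal{L})$ with $\deg\mathcal{L}>0$, and its only negative curve is the negative section
\cite[V.2.12, V.2.20, V.2.21]{hartshorne}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:lc} shows that $X$ is $\Q$-Gorenstein and lc.
If $K_{X}$ is pseudo-effective, Proposition \ref{prop:cy} gives (\ref{c:cy}).

Otherwise, Theorem \ref{thm:inputs}(\ref{i:mmp}) provides an MMP \eqref{eq:mmp} ending with a Fano contraction.
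Let $\nu\colon X\to X_{r}$ and $\pi\colon X\to C$ be the composites.
Let $\mathcal{N}$ consist of the $\nu$-exceptional curves and, if $C$ is a curve, the components of the reducible fibers of $\pi$.
This is a finite set of negative curves. By Lemma \ref{lem:expand}, after replacing $f$ by an iterate,
\begin{equation}\label{eq:N}
\text{each curve in $\mathcal{N}$ is totally invariant and lies in $\Supp R_{f}$.}
\end{equation}
Then $f$ maps fibers of $X\to X_{i}$ into fibers, so it descends to every $X_{i}$.
If $C$ is a curve, the cone of curves of $X_{r}$ has exactly two extremal rays, and the endomorphism of $X_{r}$ permutes them.
Replacing $f$ by $f^{2}$, we may assume that it fixes both and hence descends to $C$.
We then have a diagram \eqref{eq:square}.

(a) Suppose that $C$ is a point. Then $X_{r}$ has Picard number one and $-K_{X_{r}}$ is ample.
By \eqref{eq:N} and Lemma \ref{lem:big}(\ref{b:pt}), $-K_{X}$ is big.
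We obtain (\ref{c:pt}) from Lemma \ref{lem:mds} if $X$ is rational, and from Lemma \ref{lem:cone} if it is not.

(b) Suppose that $C$ has positive genus. By Lemma \ref{lem:fib}(\ref{f:ell}), $\pi$ is a $\P^{1}$-bundle over an elliptic curve.
It has no negative vertical curve, so $r=1$. This is (\ref{c:ell}).

(c) Suppose that $C\simeq\P^{1}$ and $-K_{X}$ is big. Then $-K_{X_{r}}=\nu_{*}(-K_{X})$ is big.
The surface $X$ is rational, so Lemmas \ref{lem:fib}(\ref{f:klt}) and \ref{lem:mds} give (\ref{c:two}).

(d) Suppose that $C\simeq\P^{1}$ and $-K_{X}$ is not big. Again $X$ is klt.
By Lemma \ref{lem:big}(\ref{b:curve}), $\Supp R_{f}$ contains no whole fiber, so all fibers are irreducible by \eqref{eq:N}.
It follows that $r=1$ and that $R_{f}$ has no vertical component.
Propositions \ref{prop:cover} and \ref{prop:two} now give (\ref{c:zero}) or (\ref{c:one}).
\end{proof}

\section{Examples}

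Examples of (\ref{c:zero}) and (\ref{c:one}) with $\deg h=2$ are given in \cite[\S7]{my}.
By \eqref{eq:two}, the multiplicities of the multiple fibers in Proposition \ref{prop:cover} are
$(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. So our cover has degree $2$, $3$, $4$ or $6$.
The following standard quotients show that each value occurs in (\ref{c:one}).

Let $m\in\{2,3,4,6\}$ and let $\zeta$ be a primitive $m$-th root of unity.
Take an elliptic curve $E$ with a group automorphism $\tau$ of order $m$, and let $\sigma(x,z)=(\tau x,\zeta z)$ act on
$Y=E\times\P^{1}$. The non-trivial powers of $\sigma$ have finitely many fixed points, so
$Y\to X=Y/\langle\sigma\rangle$ is quasi-\'etale and $\kappa(-K_{X})=\kappa(-K_{Y})=1$.
The map $(x,z)\mapsto((m+1)x,z^{m+1})$ commutes with $\sigma$.
It multiplies the two boundary rays of the nef cone of $Y$ by $(m+1)^{2}$ and $m+1$, so it descends to an int-amplified
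endomorphism of $X$. The multiplicities of the fibers of the Fano contraction $X\to E/\langle\tau\rangle\simeq\P^{1}$ are the
orders of the stabilizers in $\langle\tau\rangle$, and their least common multiple is $m$.

\end{document}
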